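\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathbb{X}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\d}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\zero}{\mathbf{0}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{Itheorem}{Informal Theorem}
\numberwithin{equation}{section}

\title{\bf The Critical Noise Level for a Family of\\ Stochastic Reaction-Diffusion Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the equation
\[
\partial_t\psi=\partial_x^2\psi+V(\psi)+\lambda\sigma(\psi)\dot W
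\]
on the circle $\T=[-1,1]$, driven by space-time white noise. Khoshnevisan, Kim, Mueller and Shiu proved that it has a segment of invariant measures for small $\lambda$ and a single one for large $\lambda$. They asked whether one critical value $\lambda_c$ separates the two phases. We prove that it does, under exactly their hypotheses. In particular, $\sigma$ need not be differentiable and $V$ need not be concave. If $\sigma$ has slope $\pm s$ at the origin, then
\[
\lambda_c=s^{-1}\Big(2\sqrt{9+12V'(0)}-6\Big)^{1/2}.
\]
In that case we also find the exact rate of extinction above $\lambda_c$, and a sharp condition on $\sigma$ that decides which phase contains $\lambda_c$.

\medskip\noindent{\it Keywords:} Stochastic PDEs; invariant measures; critical point; convex order.

\noindent{\it AMS subject classification:} Primary 60H15; Secondary 35R60, 60E15.
\end{abstract}

\section{Introduction}

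Let $\T$ be the interval $[-1,1]$ with its endpoints identified, and let $\dot W$ be a space-time white noise on $\R_+\times\T$. This paper is about the non-negative solutions of
\begin{equation}\label{eq:RD}
\partial_t\psi=\partial_x^2\psi+V(\psi)+\lambda\sigma(\psi)\dot W
\qquad\text{on $(0,\infty)\times\T$}.
\end{equation}
Here $\lambda>0$, the function $\sigma$ is Lipschitz, and $V$ is a potential such as $z-z^2$ (Fisher--KPP) or $z-z^3$ (Allen--Cahn). Both coefficients vanish at the origin, so the point mass $\delta_\zero$ at the zero function is invariant.

Following a prediction of Zimmermann, Toral, Piro and San Miguel \cite{ZTPS}, Khoshnevisan, Kim, Mueller and Shiu \cite[Theorem 2.4]{KKMS} found numbers $\lambda_0<\lambda_1$ with two properties. For $\lambda<\lambda_0$ the invariant measures form a non-trivial segment, and for $\lambda>\lambda_1$ the only one is $\delta_\zero$. They posed the existence of a single critical value as an open problem, and pointed out that $\psi$ is not monotone in $\lambda$. We solve that problem.

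\begin{Itheorem}
Under the hypotheses of \cite{KKMS}:
\begin{enumerate}
\item There is a critical value $\lambda_c\in(0,\infty)$. It depends only on $V'(0)$ and on the behavior of $\sigma$ near zero.
\item If $\lambda<\lambda_c$, the law of every non-zero solution converges in total variation to one and the same non-trivial invariant measure.
\item If $\lambda>\lambda_c$, every solution tends to zero in probability.
\item If $\sigma$ is smooth near zero, then $\lambda_c$ is explicit and $\delta_\zero$ is the only invariant measure at $\lambda=\lambda_c$.
\end{enumerate}
\end{Itheorem}

The closest later work is by F\"oldes and Stacy \cite{FS}. Their general persistence criterion applies to \eqref{eq:RD} when $\sigma$ has a bounded, locally Lipschitz derivative. It produces a non-trivial invariant measure under a sign condition on an average Lyapunov exponent, and they announce a complementary extinction theory for a later paper. Blessing and Rosati \cite{BR} study the instability of zero for related equations. Khoshnevisan, Kim and Mueller \cite{KKM} approximate dissipative solutions by the parabolic Anderson model. The Lyapunov exponent of that model on a circle was computed by Brunet and Derrida \cite{BD} and, rigorously, by Gu and Komorowski \cite{GK2}. For smooth $\sigma$, existence of a non-trivial invariant measure below our threshold is thus what one expects from \cite{FS} and \cite{GK2} together. However, a Lipschitz $\sigma$ need not have a linearization, and the sign of an exponent says nothing at the threshold. We know of no earlier result that settles either case.

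Our proof of the existence of $\lambda_c$ does not linearize the noise. It has two parts. First, when $V$ is concave, the Laplace functional of $\psi(t)$ is monotone in $\lambda$. This adapts the comparison method of Cox, Fleischmann and Greven \cite{CFG}; see \cite{JKM,CK,LXY} for other SPDE versions of that method. Second, the existence of a non-trivial invariant measure depends on $V$ only through $V'(0)$, so $V$ may be replaced by a concave potential. The second part is the main new step. It is proved by turning a mean exit time for one potential into a Lyapunov function for the other.

We end this section with notation. Let $C_+(\T)$ and $C_{>0}(\T)$ be the non-negative and the strictly positive continuous functions, and put $\X:=C_+(\T)\setminus\{\zero\}$. Numbers are identified with constant functions. We write $\|u\|$ for the supremum norm, $|u|_p$ for the $L^p(\T)$ norm, $\langle\cdot,\cdot\rangle$ for the pairing on $\T$, and
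\[
m(u):=\int_\T u(x)\,\d x
\]
for the mass. The $L^k(\Omega)$ norm is $\|\cdot\|_k$. The heat kernel of $\partial_t-\partial_x^2$ on $\T$ is $p_t(x,y)$, and $\mathcal P_t$ is its semigroup. The subscript in $\P_u$ and $\E_u$ is the initial profile. Constants $C$ may change from line to line.

\section{The Main Results}

\subsection{Hypotheses}

Our hypotheses are those of \cite[Theorem 2.4]{KKMS}. The function $\sigma$ is Lipschitz, $\sigma(0)=0$, and $\inf_{z\neq0}|\sigma(z)/z|>0$. The function $V$ is a \emph{potential}, which means that $V(z)=z-F(z)$ where
\begin{itemize}
\item[\bf(F1)] $F\in C^2(\R_+)$, $F(0)=0$ and $F'\ge0$;
\item[\bf(F2)] $F'(0)<1$ and $F'(z)\to\infty$ as $z\to\infty$;
\item[\bf(F3)] $F$ grows at most polynomially.
\end{itemize}
Thus $V(z)\le z$ for $z\ge0$, and $V(z)=az+O(z^2)$ near zero, where $a:=V'(0)\in(0,1]$. The initial profile is a non-random element of $\X$. Define
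\[
\gamma(\kappa):=a-\frac{\kappa^2}{4}-\frac{\kappa^4}{48},\qquad
\kappa_c:=\Big(2\sqrt{9+12a}-6\Big)^{1/2},
\]
so that $\kappa_c$ is the positive zero of $\gamma$. Invariant measures are always probability measures on $C_+(\T)$.

\subsection{Statements}

\begin{theorem}\label{th:main}
There is a unique $\lambda_c\in(0,\infty)$ such that the following hold for every initial profile in $\X$.
\begin{enumerate}
\item If $\lambda<\lambda_c$, then:
\begin{enumerate}
\item exactly one invariant measure $\mu_+$ satisfies $\mu_+\{\zero\}=0$, and $\mu_+(C_{>0}(\T))=1$;
\item the invariant measures are the convex combinations of $\delta_\zero$ and $\mu_+$;
\item $\int\|\omega\|_{C^\alpha(\T)}^k\,\mu_+(\d\omega)<\infty$ for all $\alpha\in(0,1/2)$ and $k\ge2$;
\item $\P\{\psi(t)\in\bullet\}\to\mu_+$ in total variation as $t\to\infty$.
\end{enumerate}
\item If $\lambda>\lambda_c$, then $\delta_\zero$ is the only invariant measure, and $\E\|\psi(t)\|^k\to0$ as $t\to\infty$ for all $k\ge2$.
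\end{enumerate}
At $\lambda=\lambda_c$, the conclusions of either Part 1 or Part 2 hold. The number $\lambda_c$ depends only on $a$ and on the germ of $|\sigma|$ at $0+$, and
\begin{equation}\label{eq:bounds}
\frac{\kappa_c}{\limsup_{z\downarrow0}|\sigma(z)|/z}\le\lambda_c\le\frac{\kappa_c}{\liminf_{z\downarrow0}|\sigma(z)|/z}.
\end{equation}
\end{theorem}

Part 1(d) is stronger than the Ces\`aro convergence in \cite{KKMS} even for small $\lambda$. For the Fisher--KPP and Allen--Cahn equations with $\sigma(z)=z$, we obtain
\[
\lambda_c=\sqrt{2\sqrt{21}-6}=1.779\ldots
\]

The next theorem involves one more constant. Let $Z$ solve $\partial_tZ=\partial_x^2Z+\kappa_cZ\dot W$ with $Z(0)=1$, and set
\[
\Sigma^2:=\lim_{n\to\infty}\frac{{\rm Var}\log m(Z(n))}{n},\qquad
c_*:=\frac{\Sigma^2}{\kappa_c^2+\kappa_c^4/6}.
\]
This is the variance in the central limit theorem of \cite{GK1}. Lemma \ref{lem:Lambda} shows that the limit exists and is positive.

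\begin{theorem}\label{th:diff}
Suppose that $|\sigma(z)|/z\to s$ as $z\downarrow0$, so that $\lambda_c=\kappa_c/s$.
\begin{enumerate}
\item If $\lambda>\lambda_c$, then almost surely $t^{-1}\log\psi(t,x)\to\gamma(\lambda s)<0$ as $t\to\infty$, uniformly in $x\in\T$.
\item Let $\lambda=\lambda_c$, and suppose that for some $c\in\R$,
\begin{equation}\label{eq:log}
\frac{|\sigma(z)|}{sz}=1-\frac{c+o(1)}{\log(1/z)}\qquad\text{as $z\downarrow0$}.
\end{equation}
If $c>c_*$, the conclusions of Theorem \ref{th:main}, Part 1, hold. If $c<c_*$, those of Part 2 hold. If $c>-c_*$, then $\limsup_{t\to\infty}\|\psi(t)\|>0$ almost surely.
\end{enumerate}
\end{theorem}

If $|\sigma(z)|=sz+O(z^{1+\eta})$ for some $\eta>0$, then $c=0$. The critical solution then tends to zero in probability, but almost surely does not tend to zero. On the other hand, \eqref{eq:log} with $c>c_*$ is compatible with $\sigma\in C^1$. So the hypotheses of Theorem \ref{th:main} do not determine the phase of $\lambda_c$. We do not treat the borderline $c=c_*$.

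For $\lambda>\lambda_1$, \cite{KKMS} proves almost sure exponential decay. Theorem \ref{th:diff} extends this to all $\lambda>\lambda_c$ when $\sigma$ has a slope at zero. For general Lipschitz $\sigma$ such an extension is false.

\begin{proposition}\label{pr:counter}
For every potential $V$ and every $\rho>1$, there are $\sigma$ as above and $\lambda\ge\rho\lambda_c$ such that $\P_1\{\limsup_{t\to\infty}\|\psi(t)\|>0\}=1$.
\end{proposition}

Sections \ref{sec:apriori}--\ref{sec:linear} contain estimates and the comparison in the noise. Section \ref{sec:dich} shows that only two long-time behaviors are possible. Section \ref{sec:exit} proves monotonicity in $\lambda$, and Section \ref{sec:walk} locates the threshold. The three results above are proved in Section \ref{sec:proofs}.

\section{A Priori Estimates}\label{sec:apriori}

A \emph{noise coefficient} is a Lipschitz function $g:\R_+\to\R_+$ with $g(0)=0$ and $\inf_{z>0}g(z)/z>0$. The \emph{equation $(b,g)$} is
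\[
\partial_tv=\partial_x^2v+b(v)+g(v)\dot W,\qquad v(0)=u\in\X,
\]
understood in the mild sense \cite{Walsh}. Since $\sigma$ has constant sign on $(0,\infty)$ and $-\dot W$ is a white noise, \eqref{eq:RD} has the law of the equation $(V,\lambda|\sigma|)$. We call the solution $\psi$ when the drift is a potential, and $v$ when the drift is Lipschitz and vanishes at zero. In the latter case we write $(b,g)\in\mathscr L_K$ if both Lipschitz constants are at most $K$.

We use the following facts from \cite{KKMS} (Theorem 2.3, Lemma 3.3, Propositions 4.6 and 4.13); see also \cite{Mueller,Shiga}. They hold for every noise level.
\begin{itemize}
\item The solution exists, is unique and continuous, and is strictly positive for $t>0$. It is a Feller process on $C_+(\T)$. If the coefficients are changed outside an interval, the solution is unchanged until its values leave that interval.
\item \emph{Comparison.} For fixed $g$ and $\dot W$, the solution is non-decreasing in $u$ and in the drift. In particular, $\psi$ lies below the solution with drift $b(z)=z$.
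\item For $\alpha\in(0,1/2)$ and $k\ge2$,
\begin{equation}\label{eq:tight}
\sup_{t\ge1}\E_u\|\psi(t)\|^k_{C^\alpha(\T)}<\infty.
\end{equation}
\end{itemize}
We use none of the results of \cite{KKMS} on non-trivial invariant measures.

Let $f_1,f_2$ be predictable, and let
\[
D(t,x)=\int_{(0,t)\times\T}p_{t-s}(x,y)\{f_1(s,y)\,\d s\,\d y+f_2(s,y)\,W(\d s\,\d y)\}.
\]
For $k\ge2$ and $t\le n$, the Burkholder--Davis--Gundy and Minkowski inequalities give
\begin{equation}\label{eq:BDG}
\|D(t,x)\|_k^2\le C\int_0^t\!\int_\T(p_{t-s}+p_{t-s}^2)(x,y)\big\{\|f_1(s,y)\|_k^2+\|f_2(s,y)\|_k^2\big\}\,\d y\,\d s.
\end{equation}
The integral of $p_s+p_s^2$ in either variable is at most $Cs^{-1/2}$ for $s\le n$. By ``Gronwall's lemma'' we mean its version for the kernel $(t-s)^{-1/2}$: if $f\ge0$ is integrable and $f(t)\le At^{-\theta}+C\int_0^t(t-s)^{-1/2}f(s)\,\d s$ on $(0,n]$ with $0\le\theta<1$, then $f(t)\le C'At^{-\theta}$.

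\begin{lemma}\label{lem:upper}
Let $(b,g)\in\mathscr L_K$, $k\ge2$, $n\in\N$ and $m=m(u)$. With $C=C(K,k,n)$:
\begin{enumerate}
\item $\E\sup_{t\le n}\|v(t)\|^k\le C\|u\|^k$;
\item $\int_\T\|v(t,x)\|_k^2\,\d x\le Cm^2t^{-1/2}$ and $\sup_x\|v(t,x)\|_k\le Cmt^{-1/2}$ for $0<t\le n$;
\item $\E\|v\|^k_{C^{1/5}([1,2]\times\T)}\le Cm^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 is the standard consequence of \eqref{eq:BDG}, Gronwall's lemma and Kolmogorov's continuity theorem. It uses only $|b(z)|\vee g(z)\le Kz$, and so it holds also for time-dependent coefficients.

For the first bound of Part 2, integrate \eqref{eq:BDG} in $x$, note that $|\mathcal P_tu|_2^2\le Cm^2t^{-1/2}$, and apply Gronwall's lemma. That bound and the Cauchy--Schwarz inequality give $\|(\mathcal P_sv(t/2))(x)\|_k^2\le Cs^{-1/2}m^2t^{-1/2}$. Restart the equation at time $t/2$, take the supremum over $x$ in \eqref{eq:BDG}, and apply Gronwall's lemma up to $s=t/2$. This gives the second bound.

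Finally, $\|v(t,x)\|_k\le Cm$ on $[\frac12,2]\times\T$. Restarting at time $\frac12$, the usual heat kernel estimates yield $\|v(t,x)-v(s,y)\|_k\le Cm(|t-s|^{1/4}+|x-y|^{1/2})$ for $s,t\in[1,2]$. Kolmogorov's theorem gives Part 3.
\end{proof}

\begin{lemma}\label{lem:steer}
There is $M\ge1$, depending only on $g$, with the following property. For every $\eta\in(0,1)$ there is $q=q(g,\eta)>0$ such that
\[
\P_u\Big\{\sup_{t\le1}\|\psi(t)\|\le M\|u\|,\ \|\psi(1)\|\le\eta\|u\|\Big\}\ge q\qquad\text{for all $u\in\X$}.
\]
\end{lemma}

\begin{proof}
By comparison we may take the drift to be $z$. Let $w$ solve the equation with drift $(1-R)z$, where $R>0$. Then $\e^{Rt}w(t)$ solves an equation with drift $z$ and noise coefficient $\e^{Rt}g(\e^{-Rt}z)$. By Lemma \ref{lem:upper}, there is $M$ independent of $R$ such that $\sup_{t\le1}\e^{Rt}\|w(t)\|\le M\|u\|$ with probability at least $\frac12$. With $R=\log(M/\eta)$, the process $w$ therefore has the two required properties with probability at least $\frac12$.

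The two equations differ by the Girsanov shift $Rw/g(w)$, which is at most $R/\ell$, where $\ell=\inf g(z)/z$. The density on $[0,1]$ has second moment at most $\exp(2R^2/\ell^2)$. By the Cauchy--Schwarz inequality we may take $q=\frac14\exp(-2R^2/\ell^2)$.
\end{proof}

\section{Comparison in the Noise}\label{sec:noise}

\begin{proposition}\label{pr:laplace}
Let $b$ be concave, and either a potential or a Lipschitz function with $b(0)=0$. Let $g_1\le g_2$ be noise coefficients, and let $v_i$ solve $(b,g_i)$ from $u$. Then for every finite measure $\nu$ on $\T$ and every $t>0$,
\[
\E\,\e^{-\langle v_1(t),\nu\rangle}\le\E\,\e^{-\langle v_2(t),\nu\rangle}.
\]
\end{proposition}

\begin{proof}
We may assume that $b$ is Lipschitz. Otherwise, continue $b$ along its tangent beyond a large level and let that level tend to infinity.

\emph{Step 1: one dimension.} Let $Q^g_\tau$ be the semigroup of $\d Y=g(Y)\,\d B$ on $\R_+$. It preserves monotone functions, by the comparison theorem for SDEs. Let $f$ be bounded, continuous and convex. We recall the proofs of two known facts \cite{Hajek,Hobson}:
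\begin{equation}\label{eq:1d}
Q^g_\tau f\text{ is convex},\qquad Q^{g_1}_\tau f\le Q^{g_2}_\tau f.
\end{equation}
Run independent copies $Y_1,Y_2,Y_3$ from $y_1<y_2<y_3$, and consider
\[
G=(Y_3-Y_1)f(Y_2)-(Y_3-Y_2)f(Y_1)-(Y_2-Y_1)f(Y_3)
\]
at time $\tau$. If no two paths have met, then $G\le0$. If two have met, exchanging them after the first meeting preserves the law and changes the sign of $G$. Hence $\E G\le0$. Since the $Y_i$ are independent martingales, this is the convexity of $Q_\tau^gf$. For the second fact, realize both diffusions as time changes of one Brownian motion $B$, by the inverses of $\int_0^\cdot g_i(B_s)^{-2}\,\d s$. The first time change is the smaller and both are integrable, so optional stopping and Jensen's inequality apply.

\emph{Step 2: a lattice system.} Let $N$ be odd and $h=2/N$. Divide $\T$ into consecutive intervals $I_j$ of length $h$, with left endpoints $x_j$. Let $\Delta_h$ be the discrete Laplacian, and consider
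\begin{equation}\label{eq:lattice}
\d Y_j=\{(\Delta_hY)_j+b(Y_j)\}\,\d t+h^{-1}g(Y_j)\,W(\d t\times I_j),\qquad Y_j(0)=u(x_j).
\end{equation}
Let $\mathscr C$ be the set of bounded, continuous, non-increasing functions $\Phi$ on $\R_+^N$ such that $\Phi(z+y)-\Phi(z)$ is non-decreasing in $z$ for every $y\in\R_+^N$. By telescoping, the last requirement is equivalent to the following two: $\Phi$ is convex in each coordinate, and its increments in any coordinate are non-decreasing in every other coordinate. Three operations preserve $\mathscr C$.
\begin{itemize}
\item Composition with $\e^{\tau\Delta_h}$, because this matrix has non-negative entries.
\item Composition, in one coordinate, with $z\mapsto z+\tau b(z)$ for small $\tau$. This map is non-negative, non-decreasing and concave, and a convex non-increasing function of a concave function is convex.
\item The action of $Q^{g}_{\tau/h}$ in one coordinate. This operator preserves monotonicity and convexity in that coordinate, and is an average as far as the other coordinates are concerned.
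\end{itemize}
Let $\Pi_i$ be the transition operator of one step of the splitting scheme for \eqref{eq:lattice} with $g=g_i$. That step consists of the linear flow, then the Euler step for $b$, then the $N$ independent diffusions. We have $\Pi_i\mathscr C\subset\mathscr C$. Applying \eqref{eq:1d} one coordinate at a time gives $\Pi_1\Phi\le\Pi_2\Phi$ for $\Phi\in\mathscr C$. By induction, $\Pi_1^j\Phi\le\Pi_2^j\Phi$ for all $j$. The coefficients are Lipschitz, so the scheme converges in $L^2(\Omega)$ to \eqref{eq:lattice} as $\tau\to0$. Since $\exp(-\sum_j\nu(I_j)z_j)$ belongs to $\mathscr C$, the proposition holds for the lattice system.

\emph{Step 3: the continuum limit.} Put $v^N(t,x)=Y_j(t)$ for $x\in I_j$. Then $v^N$ solves the mild equation with $p$ replaced by
\[
p^N_t(x,y)=\frac12\sum_{|l|<N/2}\exp\big\{-4th^{-2}\sin^2(\pi lh/2)+i\pi l(x_j-x_k)\big\},\qquad x\in I_j,\ y\in I_k.
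\]
The number $4h^{-2}\sin^2(\pi lh/2)$ is at least $4l^2$ and tends to $\pi^2l^2$. Hence $p^N_t\to p_t$ uniformly for each $t>0$, and $p_t^N\le C(1+t^{-1/2})$. Also, $p_t^N(x,\cdot)$ is a probability density. By dominated convergence,
\[
\int_0^t\sup_x|p_s^N(x,\cdot)-p_s(x,\cdot)|_2^2\,\d s\to0.
\]
It follows that $e_N(t):=\sup_x\|v^N(t,x)-v(t,x)\|_2^2$ satisfies
\[
e_N(t)\le\alpha_N(t)+C\int_0^t(t-s)^{-1/2}e_N(s)\,\d s
\]
on bounded time intervals, where the $\alpha_N$ are uniformly bounded and tend to zero for every $t>0$. The $e_N$ are uniformly bounded too. Fatou's lemma and Gronwall's lemma give $\limsup_Ne_N(t)=0$, which completes the proof.
\end{proof}

\section{The Linear Equation and a Harnack Inequality}\label{sec:linear}

For $\kappa>0$, let $Z^u$ solve
\begin{equation}\label{eq:PAM}
\partial_tZ=\partial_x^2Z+aZ+\kappa Z\dot W,\qquad Z(0)=u.
\end{equation}
Let $B$ be a standard Brownian bridge on $[-1,1]$, independent of the noise, and put $\varrho_\kappa:=\e^{\kappa B/\sqrt2}/m(\e^{\kappa B/\sqrt2})$. We need three known facts. They are stated in Section 2 of \cite{GK2}, in particular in Theorems 2.1 and 2.5; see also \cite{FQ,GK1}.
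\begin{itemize}
\item[\bf(L1)] For $u,f\in\X$, the variables $\langle Z^u(t),f\rangle$ and $\langle u,Z^f(t)\rangle$ have the same law.
\item[\bf(L2)] The law of $\varrho_\kappa$ is invariant for $Z/m(Z)$. Moreover, all moments of $\sup_x m(Z^u(t))/Z^u(t,x)$ are bounded uniformly in $t\ge1$ and $u\in\X$.
\item[\bf(L3)] $\E\log m(Z^{\varrho_\kappa}(t))=\gamma(\kappa)t$.
\end{itemize}
The equation in \cite{GK2} is $\partial_tZ=\frac12\partial_x^2Z+\beta Z\xi$ on a circle of length $L$, and its Lyapunov exponent is $-\beta^2/(2L)-\beta^4/24$. Ours corresponds to $L=2$, $\beta=\kappa/\sqrt2$, time $2t$, and an extra factor $\e^{at}$. This gives the formula for $\gamma$.

\begin{lemma}\label{lem:harnack}
If $(b,g)\in\mathscr L_K$ and $k\ge2$, then for all $u\in\X$,
\[
\E\sup_{[1,2]\times\T}\Big\{\Big(\frac{v}{m(u)}\Big)^k+\Big(\frac{m(u)}{v}\Big)^k\Big\}\le C(K,k).
\]
\end{lemma}

\begin{proof}
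The first term is covered by Lemma \ref{lem:upper}. For the second, let $Z$ solve \eqref{eq:PAM} with $\kappa=K$ and with $a$ replaced by $-K$.

We begin with an argument of Mueller \cite{Mueller}. Let $\tau$ be the minimum of $1$ and the first time that $\inf_xZ^1(t,x)\le\frac12$, and let $\tau_i$ be independent copies of $\tau$. By comparison, linearity and the strong Markov property, for all $N\in\N$ and $\theta>0$,
\[
\P\Big\{\inf_{[0,2]\times\T}Z^1<2^{-N}\Big\}\le\P\{\tau_1+\dots+\tau_N\le2\}\le\e^{2\theta}(\E\,\e^{-\theta\tau})^N.
\]
Since $\tau>0$, we have $\E\,\e^{-\theta\tau}\to0$ as $\theta\to\infty$. So this infimum has negative moments of all orders. By (L1) with $f=1$, $\E[m(Z^u(t))^{-j}]\le Cm(u)^{-j}$ for $t\le2$. Then (L2) gives $\E[Z^u(t,x)^{-j}]\le Cm(u)^{-j}$ on $[1,2]\times\T$.

Now lower the drift of $v$ to $-Kz$, and apply Proposition \ref{pr:laplace} with $g_2(z)=Kz$ and $\nu=\theta\delta_x$. Since $y^{-j}=\Gamma(j)^{-1}\int_0^\infty\theta^{j-1}\e^{-\theta y}\,\d\theta$, we get $\E[v(t,x)^{-j}]\le Cm(u)^{-j}$ on $[1,2]\times\T$.

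Finally, let $f=v/m(u)$ on $[1,2]\times\T$, with minimum $\delta$ and $C^{1/5}$ norm $A\ge\delta$. Then $f\le2\delta$ on a set of area at least $C^{-1}(\delta/A)^{10}$. Therefore $\delta^{10-j}\le CA^{10}\iint f^{-j}$. Take $j=k+10$ and use the Cauchy--Schwarz inequality and Lemma \ref{lem:upper}.
\end{proof}

\begin{corollary}\label{co:harnack}
For every potential $V$, every $k\ge2$ and all $u\in\X$,
\[
\E_u\|\psi(1)\|^k\le Cm(u)^k,\qquad
\E_u\big[(\inf\psi(1))^{-k}\big]\le C\Big(\frac{1\vee\|u\|}{m(u)}\Big)^k.
\]
\end{corollary}

\begin{proof}
The first bound follows by comparison with the drift $z$. For the second, put $\hat u=u/(1\vee\|u\|)$ and fix $\delta\in(0,1)$. Let $v$ start from $\delta\hat u$, with drift $V(z\wedge1)$. If $v\le1$ on $[0,1]\times\T$, then $\psi(1)\ge v(1)$. Lemmas \ref{lem:upper} and \ref{lem:harnack} therefore give, for every $j\ge2$,
\[
\P_u\{\inf\psi(1)\le\delta^2m(\hat u)\}\le\P\Big\{\sup_{t\le1}\|v(t)\|>1\Big\}+\P\{\inf v(1)\le\delta\, m(\delta\hat u)\}\le C\delta^j.\qedhere
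\]
\end{proof}

\section{A Dichotomy}\label{sec:dich}

Let $P_t$ be the transition semigroup of $\psi$. We call $(V,g)$ \emph{persistent} if it has an invariant measure other than $\delta_\zero$.

\begin{proposition}\label{pr:dich}
If $(V,g)$ is persistent, the conclusions of Theorem \ref{th:main}, Part 1, hold. Otherwise, those of Part 2 hold.
\end{proposition}

We first prove a strong Feller property. The coupling is of the type used by Wang \cite{Wang}. Put $\Gamma_r:=\{u\in\X:1/r\le u\le r\}$.

\begin{lemma}\label{lem:TV}
The map $u\mapsto P_1(u,\cdot)$ is continuous on $C_{>0}(\T)$ in total variation.
\end{lemma}

\begin{proof}
By comparison and strict positivity, solutions started in $\Gamma_r$ stay in $[1/N,N]$ up to time $1$ with a probability that tends to one as $N\to\infty$, uniformly on $\Gamma_r$. So we may replace $(V,g)$ by bounded Lipschitz functions $(b,g)$ on $\R$ with $\inf g>0$.

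Let $v$ solve this equation from $u$. On $[0,1)$, let $v'$ solve it from $u'$ with the extra drift $w:=(v-v')/(1-t)$. The singular terms cancel in the equation for $w$, which reads
\[
\partial_tw=\partial_x^2w+\frac{b(v)-b(v')}{1-t}+\frac{g(v)-g(v')}{1-t}\,\dot W.
\]
Both quotients are bounded by $C|w|$. By \eqref{eq:BDG} and Gronwall's lemma, $\|w(t,x)\|_2\le C\|u-u'\|$ for all $t<1$ and $x$.

The process $v'$ solves the equation without extra drift, driven by $\dot W+w/g(v')$. By Girsanov's theorem and Pinsker's inequality, the law of $v'(t)$ is within total variation distance $C\|u-u'\|$ of $P_t(u',\cdot)$. Also, $\E|v(t)-v'(t)|_2^2\to0$ as $t\uparrow1$. Hence $|P_1\Phi(u)-P_1\Phi(u')|\le C\|u-u'\|\sup|\Phi|$ for all bounded Lipschitz $\Phi$ on $L^2(\T)$. Such functions determine the total variation distance.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:dich}]
Suppose that $(V,g)$ is persistent. Both $\{\zero\}$ and $\X$ are absorbing, so every invariant measure is a mixture of $\delta_\zero$ and an invariant measure on $\X$. Let $\mu$ be any invariant measure on $\X$. By strict positivity, $\mu(C_{>0}(\T))=1$.

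Fix $u\in C_{>0}(\T)$. Since $\mu=\mu P_1$, Lemma \ref{lem:steer} shows that $\mu\{\omega\le u\}>0$. By comparison,
\[
\mu\{\omega\le u\}\,\P_u\{\inf\psi(t)<\delta\}\le\mu\{\inf\omega<\delta\}.
\]
Together with \eqref{eq:tight}, this shows that $\inf_{t\ge1}P_t(u,\Gamma_r)\to1$ as $r\to\infty$.

Next we use an order coupling, as in \cite{KS}. Run independent solutions $\psi$ from $u$ and $\psi'$ from $\mu$. With a probability that tends to one as $r\to\infty$, both lie in $\Gamma_r$ at infinitely many integer times. Choose $\delta>0$ with $\P_{1/r}\{\inf\psi(1)\ge\delta\}\ge\frac12$. Whenever both solutions lie in $\Gamma_r$ at time $j$, the event $\{\psi(j+1)\le\delta\le\psi'(j+1)\}$ has conditional probability bounded below, by Lemma \ref{lem:steer}. L\'evy's extension of the Borel--Cantelli lemma shows that, almost surely, $\psi(j)\le\psi'(j)$ for some $j$. From the first such time on, drive both solutions with the same noise. The order then persists, and the marginal laws are unchanged.

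Thus $\limsup_tP_t\Phi(u)\le\int\Phi\,\d\mu$ for every bounded, continuous, non-decreasing $\Phi$. Exchanging the two solutions gives $\liminf_tP_t\Phi(u)\ge\int\Phi\,\d\mu$. The functions $-\e^{-\langle\cdot,\nu\rangle}$ are of this kind and determine laws, and \eqref{eq:tight} gives tightness. So $P_t(u,\cdot)\to\mu$ weakly. In particular, $\mu$ is unique.

By Lemma \ref{lem:TV} and Skorokhod's representation theorem, $P_{t+1}(u,\cdot)\to\mu P_1=\mu$ in total variation. The Markov property at time $1$ extends this to all $u\in\X$. Part 1(c) follows from \eqref{eq:tight} and the lower semicontinuity of the H\"older norm.

Now suppose that $(V,g)$ is not persistent, and let $\Phi=1\wedge\|\cdot\|$. By the Krylov--Bogoliubov argument, the time averages of $P_s(R,\cdot)$ converge weakly to $\delta_\zero$ for every constant $R>0$. Hence $\inf_sP_s\Phi(R)=0$. Comparison gives, for $t\ge s+1$,
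\[
P_t\Phi(u)\le P_s\Phi(R)+\sup_{t'\ge1}\P_u\{\|\psi(t')\|>R\}.
\]
Choose $R$ and then $s$ to see that $P_t\Phi(u)\to0$. By \eqref{eq:tight}, all moments of $\|\psi(t)\|$ tend to zero.
\end{proof}

\section{An Exit Time Argument}\label{sec:exit}

\subsection{A criterion for persistence}

For $\eps\in(0,1]$ and $n\in\N$, define
\[
T_\eps:=\inf\{t\ge0:\|\psi(t)\|\ge\eps\},\qquad
S_{\eps,n}:=\inf\{j\in\mathbb Z_+:m(\psi(jn))\ge2\eps\}.
\]
Then $T_\eps\le nS_{\eps,n}$, and both times are non-increasing in the initial profile. Put $H(u):=\E_uT_\eps$.

\begin{lemma}\label{lem:growth}
There is $\beta\ge1$, depending on $g$ but not on $\eps$, with the following property. If $H(z)<\infty$ for all constants $z>0$, then there is $A<\infty$ such that $H(u)\le Am(u)^{-\beta}$ for all $u\in\X$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:steer} with $\eta=\frac12$. For constants $z<\eps/M$, the Markov property and monotonicity give $H(z)\ge qH(z/2)$. Also $H(z)=0$ for $z\ge\eps$. Hence $H(z)\le Cz^{-\beta}$ for all $z>0$, where $\beta=1\vee\log_2(1/q)$. If $\|u\|<\eps$, Corollary \ref{co:harnack} gives
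\[
H(u)\le1+\E_uH(\inf\psi(1))\le Am(u)^{-\beta}.
\]
For all other $u$ we have $H(u)=0$.
\end{proof}

\begin{proposition}\label{pr:crit}
The following are equivalent.
\begin{enumerate}
\item $(V,g)$ is persistent.
\item For all sufficiently small $\eps$, we have $\E_zS_{\eps,n}<\infty$ for all $n\in\N$ and all constants $z>0$.
\item For some $\eps\in(0,1]$, we have $\E_zT_\eps<\infty$ for all constants $z>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume 1. For small $\eps$, the set $G=\{m\ge2\eps\}$ has positive $\mu_+$-measure. Let $R=\inf\{j\ge1:\psi(jn)\in G\}$. Kac's lemma gives $\int_G\E_uR\,\mu_+(\d u)\le1$, so $\E_uR<\infty$ for some $u\in G$. For $z<\eps$,
\[
\E_uR\ge\P_u\{\|\psi(n)\|\le z\}\,\E_zS_{\eps,n},
\]
and this probability is positive by Lemma \ref{lem:steer}. For $z\ge\eps$ we have $S_{\eps,n}=0$. This proves 2, and 2 clearly implies 3.

Assume 3, and write $T=T_\eps$. Since $\E_u[H(\psi(1));T>1]=H(u)-\E_u[T\wedge1]$, we have
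\[
P_1H(u)\le H(u)-1+\E_u[1+H(\psi(1));T\le1].
\]
Lemma \ref{lem:upper} gives $\P_u\{T\le1\}\le C(1\wedge\|u\|)^{2\beta+2}$. Put $r(u):=\|u\|/m(u)$. By the Cauchy--Schwarz inequality, Lemma \ref{lem:growth} and Corollary \ref{co:harnack}, the last expectation is at most
\[
C\Big(\frac{1\vee\|u\|}{m(u)}\Big)^\beta(1\wedge\|u\|)^{\beta+1}\le Cr(u)^\beta\|u\|.
\]
Corollary \ref{co:harnack} also gives $\E_u[r(\psi(1))^{2\beta}]\le C(1\vee\|u\|)^{2\beta}$. By \eqref{eq:tight}, therefore, $\sup_j\E_1[r(\psi(j))^{2\beta}]<\infty$. Summing over time, we find that
\[
0\le\E_1H(\psi(N))\le H(1)-N+C\sum_{j<N}\big(\E_1\|\psi(j)\|^2\big)^{1/2}\qquad\text{for all $N\in\N$}.
\]
Hence $\E_1\|\psi(j)\|^2$ does not tend to zero, and Proposition \ref{pr:dich} gives 1.
\end{proof}

\subsection{Changing the potential}

A direct use of Girsanov's theorem and H\"older's inequality would require more than one moment of $T_\eps$. We have only one, and the next proof needs no more.

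\begin{proposition}\label{pr:change}
Let $(V,g)$ be persistent. If $\tilde V$ is a potential with $\tilde V'(0)=V'(0)$, and $\tilde g$ is a noise coefficient that equals $g$ near zero, then $(\tilde V,\tilde g)$ is persistent.
\end{proposition}

\begin{proof}
Choose $\ell,K,C_1>0$ such that $\ell z\le g(z)\le Kz$ and $|\tilde V(z)-V(z)|\le C_1zg(z)$ on $[0,1]$. This is possible because $\tilde V-V=O(z^2)$. Put $\delta:=1/(4\beta)$, with $\beta$ from Lemma \ref{lem:growth}. None of these constants depends on $\eps$.

Take $\eps\le\frac14$ so small that $\tilde V\ge0$ and $\tilde g=g$ on $[0,\eps]$, and that $H$ is finite for $(V,g)$. One more smallness condition is imposed below. Let $\psi$ solve $(V,g)$ from a constant $z\in(0,\eps)$. Write $T=T_\eps$ and $m_t=m(\psi(t))$.

In the filtration of $W$, the martingale $\E[T\mid\mathscr F_t]$ is continuous and has the form $\E T+\int_0^t\langle\zeta_s,\d W_s\rangle$, where $\int_0^t|\zeta_s|_2^2\,\d s<\infty$ a.s. Put
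\[
J_t:=1+\E[T\mid\mathscr F_t]-t\wedge T.
\]
On $\{t<T\}$ we have $J_t=1+H(\psi(t))$. So Lemma \ref{lem:growth} provides a constant $A'$ such that
\begin{equation}\label{eq:J}
J_t\ge1\quad\text{and}\quad J_t^\delta m_t^{1/4}\le A'\qquad\text{for $t<T$}.
\end{equation}

Let $\theta:=\mathbf 1_{\{t<T\}}(\tilde V-V)(\psi)/g(\psi)$. This field is bounded, and $|\theta|\le C_1\psi$. On any finite time horizon, let $\tilde\P$ be the equivalent measure under which $\d\tilde W=\d W-\theta\,\d t$ is a white noise. Under $\tilde\P$, the field $\psi$ solves $(\tilde V,\tilde g)$ up to time $T$. Before that time,
\[
\d J=(-1+\langle\zeta,\theta\rangle)\,\d t+\langle\zeta,\d\tilde W\rangle,\qquad
\d m=\langle\tilde V(\psi),1\rangle\,\d t+\langle g(\psi),\d\tilde W\rangle.
\]
For an It\^o process $U$, let $\mathcal DU$ denote its drift under $\tilde\P$. Define
\[
\phi:=1-m^{3/2}\in[\tfrac12,1],\qquad
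\mathsf x:=J^{-(1+\delta)/2}|\zeta|_2,\qquad
\mathsf y:=J^{(1-\delta)/2}m^{-1/4}|\psi|_2,
\]
so that $\mathsf{xy}=J^{-\delta}m^{-1/4}|\zeta|_2|\psi|_2$. Since $\tilde V(\psi)\ge0$ and $\delta\le\frac14$, It\^o's formula gives
\begin{align*}
\phi\,\mathcal D(J^{1-\delta})&\le C_1m^{1/4}\,\mathsf{xy}-\tfrac\delta8\,\mathsf x^2,\\
J^{1-\delta}\,\mathcal D\phi&\le-\tfrac38J^{1-\delta}m^{-1/2}|g(\psi)|_2^2\le-\tfrac38\ell^2\,\mathsf y^2,\\
\frac{\d}{\d t}[J^{1-\delta},\phi]&\le\tfrac32J^{-\delta}m^{1/2}|\langle\zeta,g(\psi)\rangle|\le\tfrac32Km^{3/4}\,\mathsf{xy}.
\end{align*}
Recall that $m\le2\eps$. If $\eps$ is small in terms of $(\delta,\ell,K,C_1)$ alone, these three bounds add up to
\[
\mathcal D(J^{1-\delta}\phi)\le-c_1(\mathsf x^2+\mathsf y^2)\le-2c_1\,\mathsf{xy}
\]
for some $c_1>0$. On the other hand, by \eqref{eq:J},
\[
\mathcal DJ\le-1+C_1|\zeta|_2|\psi|_2=-1+C_1J^\delta m^{1/4}\,\mathsf{xy}\le-1+C_1A'\,\mathsf{xy}.
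\]
Therefore the positive process
\[
\Psi:=J+\frac{C_1A'}{2c_1}\,J^{1-\delta}\phi
\]
satisfies $\mathcal D\Psi\le-1$ before time $T$. Thus $\Psi_{t\wedge T}+t\wedge T$ is a positive local supermartingale under $\tilde\P$, and $\tilde\E[t\wedge T]\le\Psi_0<\infty$ for every $t$. It follows that $T_\eps$ has finite mean for the equation $(\tilde V,\tilde g)$, started from any positive constant. Now apply Proposition \ref{pr:crit}.
\end{proof}

\begin{corollary}\label{co:mono}
If $(V,g)$ is persistent, $\tilde V'(0)=V'(0)$, and $\tilde g\le g$ near zero, then $(\tilde V,\tilde g)$ is persistent.
\end{corollary}

\begin{proof}
The function $V_*(z):=az-z^2$ is a concave potential. By Proposition \ref{pr:change}, $(V_*,g)$ is persistent. So $\E_1\e^{-m(\psi(t))}$ has a limit less than one for that equation. By Propositions \ref{pr:laplace} and \ref{pr:dich}, $(V_*,g\wedge\tilde g)$ is persistent as well. Since $g\wedge\tilde g=\tilde g$ near zero, Proposition \ref{pr:change} applies again.
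\end{proof}

\section{The Logarithm of the Mass}\label{sec:walk}

In this section we assume that $g(z)/z\to\kappa$ as $z\downarrow0$.

\subsection{A corrected logarithm}

Define
\[
\Lambda_\kappa(u):=\E\log\langle u,\varrho_\kappa\rangle\qquad(u\in\X),
\]
and write $\Lambda=\Lambda_\kappa$. This is $\log m(u)$ plus a bounded corrector; an explicit corrector for the linear equation is also given in \cite{GK2}. Below, $\kappa'\in[\kappa/2,2\kappa]$, and $Z$ and $Z'$ solve \eqref{eq:PAM} from $u$ with parameters $\kappa$ and $\kappa'$, respectively.

\begin{lemma}\label{lem:Lambda}
There are $C,\Sigma\in(0,\infty)$ such that for all $u,u'\in\X$, all $n\in\N$ and all $\kappa'$:
\begin{enumerate}
\item $|\Lambda(u)-\log m(u)|\le C$ and $|\Lambda(u)-\Lambda(u')|\le C|u-u'|_1/(m(u)\wedge m(u'))$;
\item $|\E\Lambda(Z'(n))-\Lambda(u)-n\gamma(\kappa')|\le C|\kappa-\kappa'|$;
\item $\big|\,\|\Lambda(Z(n))-\Lambda(u)-n\gamma(\kappa)\|_2-\Sigma\sqrt n\,\big|\le C$.
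\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 holds because $\sup\varrho_\kappa$ and $1/\inf\varrho_\kappa$ have moments of all orders. By (L1)--(L3),
\[
\E\Lambda(Z^u(n))=\E\log\langle u,Z^{\varrho_\kappa}(n)\rangle=\Lambda(u)+n\gamma(\kappa).
\]
The same identity holds for $\kappa'$ and $\Lambda_{\kappa'}$. Since $\|\log\varrho_\kappa-\log\varrho_{\kappa'}\|\le\sqrt2\,|\kappa-\kappa'|\,\|B\|$, we have $|\Lambda_\kappa-\Lambda_{\kappa'}|\le C|\kappa-\kappa'|$. Part 2 follows.

If $Z(0)=\varrho_\kappa$, then $\Lambda(Z(n))-n\gamma(\kappa)$ is a martingale with stationary, square-integrable increments. Let $\Sigma^2$ be their variance. For Part 3 we may assume that $m(u)=1$. By linearity and comparison,
\[
|\Lambda(Z^u(n))-\Lambda(Z^{\varrho_\kappa}(n))|\le\|\log Z^u(1)-\log Z^{\varrho_\kappa}(1)\|,
\]
and the right side is bounded in $L^2(\Omega)$ by Lemma \ref{lem:harnack}. This proves Part 3.

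Finally, let $w_t=2^{-1/2}W([0,t]\times\T)$. Then $Z(t)$ is the product of $\exp(\kappa w_t/\sqrt2-\kappa^2t/4)$ and the solution driven by the non-constant Fourier modes of the noise. The two factors are independent, so $\Sigma^2\ge\kappa^2/2$.
\end{proof}

When $\kappa=\kappa_c$, Parts 1--3 identify this $\Sigma$ with the one in Theorem \ref{th:diff}.

\begin{lemma}\label{lem:stab}
Let $(b,g)\in\mathscr L_K$ with $K\ge1\vee2\kappa$, and let $m=m(u)$, $R\ge1$ and $\eta\ge0$. Suppose that
\[
e(z):=|b(z)-az|+|g(z)-\kappa'z|\le\eta z\qquad\text{for $z\in[m/R,mR]$}.
\]
If $v$ and $Z'$ are driven by the same noise, then
\[
\|\Lambda(v(n))-\Lambda(Z'(n))\|_2\le C(\eta+R^{-1/4}),\qquad\text{where $C=C(K,\kappa,n)$}.
\]
\end{lemma}

\begin{proof}
For all $z\ge0$ we have $e(z)\le\eta z+4Km/R+4Kz^{5/4}(mR)^{-1/4}$. Put $\bar\eta=\eta+R^{-1/4}$. The two bounds in Part 2 of Lemma \ref{lem:upper} give
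\[
\int_\T\|e(v(s,y))\|_4^2\,\d y\le C\bar\eta^2m^2s^{-3/4}\qquad(0<s\le n).
\]
By \eqref{eq:BDG}, the function $f(t)=\int_\T\|v(t,x)-Z'(t,x)\|_4^2\,\d x$ satisfies
\[
f(t)\le C\bar\eta^2m^2t^{-1/4}+C\int_0^t(t-s)^{-1/2}f(s)\,\d s.
\]
Gronwall's lemma yields $\|\,|v(n)-Z'(n)|_1\|_4\le C\bar\eta m$. Iterating Lemma \ref{lem:harnack} shows that $m/m(v(n))$ and $m/m(Z'(n))$ are bounded in $L^4(\Omega)$. Part 1 of Lemma \ref{lem:Lambda} completes the proof.
\end{proof}

\subsection{Away from the critical point}

Let $v$ solve $(b,g)$, where $b$ is Lipschitz and $b(z)=az+O(z^2)$ near zero. Unless stated otherwise, $b(z)=V(z\wedge1)$, so that $v=\psi$ until $v$ exceeds $1$. Write
\[
X:=-\Lambda(u)=\log(1/m(u))+O(1),\qquad \xi_n:=\Lambda(u)-\Lambda(v(n)).
\]
By Lemma \ref{lem:harnack}, every moment of $\xi_n$ is bounded uniformly in $u$, for fixed $n$. Lemmas \ref{lem:Lambda} and \ref{lem:stab}, with $\kappa'=\kappa$ and $R=X^8$, give
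\begin{equation}\label{eq:drift}
\E\xi_1\to-\gamma(\kappa)\qquad\text{as $X\to\infty$, uniformly in $u$}.
\end{equation}

\begin{proposition}\label{pr:off}
If $\gamma(\kappa)>0$, then $(V,g)$ is persistent. If $\gamma(\kappa)<0$, then it is not, and almost surely $t^{-1}\log\psi(t,x)\to\gamma(\kappa)$ uniformly in $x$.
\end{proposition}

\begin{proof}
Let $X_j=-\Lambda(v(j))$. Suppose that $\gamma(\kappa)>0$. By \eqref{eq:drift}, $\E(X+\xi_1)_+^2\le X^2-1$ for large $X$. For small $\eps$, optional stopping shows that the time $S_{\eps,1}$ of the process $v$ has finite mean. So does $T_\eps$, which is the same for $v$ and $\psi$. Proposition \ref{pr:crit} gives persistence.

Now suppose that $\delta:=-\gamma(\kappa)/4>0$. Let $L\ge2$ be so large that $\E\xi_1\ge2\delta$ whenever $X\ge L$. Write the Doob decomposition $X_j=X_0+A_j+M_j$. The martingale $M$ has uniformly bounded conditional variances, so $M_j/j\to0$ a.s. Consider the event that
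\begin{gather*}
\sup_{t\le1}\|v(t)\|<1,\qquad M_j\ge-L-\delta j\quad\text{for all $j\ge0$},\\
\sup_{[j+1,j+2]\times\T}|\log v+X_j|\le\sqrt{L+\delta j}\quad\text{for all $j\ge0$}.
\end{gather*}
By Lemma \ref{lem:upper}, the H\'ajek--R\'enyi inequality and Lemma \ref{lem:harnack}, its complement has probability at most
\[
C\|u\|^2+C\sum_{j\ge0}\Big\{(L+\delta j)^{-2}+\e^{-\sqrt{L+\delta j}}\Big\}.
\]
If $X_0\ge2L$, then on this event induction gives $X_j\ge L+\delta j$ for all $j$. It follows that $v<1$ at all times, so $v=\psi$. Also $A_j/j\to-\gamma(\kappa)$ by \eqref{eq:drift}, and so the asserted limit holds.

Let $\chi(u)$ be the $\P_u$-probability of the asserted limit. We have shown that $\chi(u)\to1$ as $\|u\|\to0$ in $\X$. This is incompatible with convergence of the law of $\psi(t)$ to $\mu_+$, so $(V,g)$ is not persistent. Then $\psi(t)\to\zero$ in probability for every $u$, and $\chi(u)=\E_u\chi(\psi(t))\to1$ as $t\to\infty$.
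\end{proof}

\subsection{At the critical point}

At the critical point, the drift of $X$ is of order $1/X$. We use the method of Lamperti \cite{Lamperti}.

\begin{proposition}\label{pr:on}
Suppose that $\kappa=\kappa_c$ and $g(z)/(\kappa z)=1-(c+o(1))/\log(1/z)$ as $z\downarrow0$. Then $(V,g)$ is persistent if $c>c_*$, and is not persistent if $c<c_*$. If $c>-c_*$, then $\limsup_t\|\psi(t)\|>0$ almost surely.
\end{proposition}

\begin{proof}
Take $\kappa'=\kappa(1-c/X)$ and $R=X^8$ in Lemma \ref{lem:stab}. On $[m/R,mR]$ we have $\log(1/z)=X+O(\log X)$, so we may take $\eta=o(1/X)$. Moreover,
\[
\gamma(\kappa')=\frac cX\Big(\frac{\kappa^2}2+\frac{\kappa^4}{12}\Big)+O(X^{-2}).
\]
Combine this with Part 2 of Lemma \ref{lem:Lambda}. Then use Lemma \ref{lem:stab} with $\kappa'=\kappa$, together with Part 3 of Lemma \ref{lem:Lambda}. We obtain
\[
2X\,\E\xi_n=-n\Sigma^2c/c_*+O(1),\qquad \E\xi_n^2=n\Sigma^2+O(\sqrt n).
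\]
These estimates hold once $X$ exceeds a threshold that depends on $n$, and the implied constants depend on neither $n$ nor $u$.

For $p\in(0,2]$ and all real $y$, we have $|(1+y)_+^p-1-py-\frac12p(p-1)y^2|\le C|y|^3$. After raising the threshold, we therefore have
\begin{equation}\label{eq:lamperti}
\E(X+\xi_n)_+^p-X^p=\frac p2\,n\Sigma^2X^{p-2}\Big(p-1-\frac c{c_*}+O(n^{-1/2})\Big).
\end{equation}
In each case below we choose first $p$, then a large $n$, and then a small $\eps$. Put $U_j=(-\Lambda(v(jn)))_+$, and let $S$ be the time $S_{\eps,n}$ of the process $v$. Then \eqref{eq:lamperti} governs the steps of $U_j^p$ for $j<S$.

\emph{The case $c>c_*$.} Take $p=2$. The right side of \eqref{eq:lamperti} is at most $-1$, so $\E S<\infty$. Hence $\E T_\eps<\infty$, and Proposition \ref{pr:crit} gives persistence.

\emph{The case $c<c_*$.} Suppose that $(V,g)$ is persistent. By Proposition \ref{pr:change} we may assume that $V(z)=az-z^2$. Take $b(z)=az$, so that $v\ge\psi$. Proposition \ref{pr:crit} then gives $\E_zS<\infty$ for all constants $z>0$.

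Choose $p\in(1,2)$ with $p-1>c/c_*$. Then $U_{j\wedge S}^p$ is a submartingale. By \eqref{eq:lamperti} with exponent $2$, we have $\sup_j\E U_{j\wedge S}^2\le U_0^2+C\,\E S<\infty$, so this submartingale is uniformly integrable. It follows that
\[
U_0^p\le\E U_S^p\le(\log(1/\eps)+C)^p.
\]
This is false when $z$ is small enough.

\emph{The case $c>-c_*$.} Choose $p\in(0,1)$ with $p-1<c/c_*$. Then, for some $c_2>0$, the process $U^p_{j\wedge S}+c_2\sum_{i<j\wedge S}U_i^{p-2}$ is a non-negative supermartingale, and so it is almost surely bounded. On $\{S=\infty\}$ this would make $U_j$ bounded and $\sum_iU_i^{p-2}$ finite, which is impossible. Thus $T_\eps<\infty$ a.s., for every initial profile in $\X$. By the Markov property, $\limsup_t\|\psi(t)\|\ge\eps$ a.s.
\end{proof}

\section{Proofs of the Main Results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $\lambda_c$ be the supremum of the set of $\lambda>0$ for which $(V,\lambda|\sigma|)$ is persistent. By Corollary \ref{co:mono}, this set contains $(0,\lambda_c)$, and it depends only on $a$ and on the germ of $|\sigma|$.

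By Proposition \ref{pr:off}, the equation with $g(z)=\kappa z$ is persistent for $\kappa<\kappa_c$ and is not persistent for $\kappa>\kappa_c$. Comparing $\lambda|\sigma|$ with such linear functions near zero, by means of Corollary \ref{co:mono}, gives \eqref{eq:bounds}. In particular, $0<\lambda_c<\infty$. The remaining assertions follow from Proposition \ref{pr:dich}, and the uniqueness of $\lambda_c$ is evident.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:diff}]
Apply Propositions \ref{pr:off}, \ref{pr:on} and \ref{pr:dich} with $g=\lambda|\sigma|$ and $\kappa=\lambda s$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:counter}]
Choose $\eps_0>0$ such that $V>0$ on $(0,\eps_0]$. We claim that, for every persistent equation with potential $V$, almost surely $\|\psi(j)\|>\eps_0$ for infinitely many $j$.

Indeed, $\pi_0:=\mu_+\{\|\omega\|>\eps_0\}$ is positive, since otherwise the mean mass of the stationary solution would be strictly increasing. By convergence in total variation, the event in the claim has probability at least $\pi_0$ from every $u\in\X$. L\'evy's zero-one law proves the claim.

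Put $s_1=\kappa_c/(2\rho)$ and $s_2=2\kappa_c$. We construct $1$-Lipschitz functions $f_j:\R\to[s_1,s_2]$ and numbers $r_j\uparrow\infty$ by induction. Near $-\infty$, the function $f_j$ equals $s_2$ for odd $j$ and $s_1$ for even $j$, and $f_{j+1}=f_j$ on $[-r_j,\infty)$. Given $f_j$, let $\psi_j$ solve \eqref{eq:RD} from $1$ with $\sigma(z)=zf_j(\log|z|)$. Here we take $\lambda=1$ for odd $j$ and $\lambda=\rho$ for even $j$.

By Proposition \ref{pr:off} and the claim, there is $t_j\ge j$ such that, with probability at least $1-1/j$,
\[
\|\psi_j(t_j)\|\le1/j\quad\text{if $j$ is odd},\qquad
\sup_{j\le t\le t_j}\|\psi_j(t)\|>\eps_0\quad\text{if $j$ is even}.
\]
By strict positivity, we can choose $r_j\ge j$, larger than its predecessors, such that $\psi_j>\e^{-r_j}$ on $[0,t_j]\times\T$ with probability at least $1-1/j$. Then choose $f_{j+1}$.

Let $f=\lim_jf_j$ and $\sigma(z)=zf(\log|z|)$. This $\sigma$ satisfies our hypotheses. For the corresponding value of $\lambda$, its solution agrees with $\psi_j$ on $[0,t_j]$ with probability at least $1-1/j$. The odd indices show that the equation is not persistent at $\lambda=1$, so $\lambda_c\le1$. The even indices show that at $\lambda=\rho$ we have $\limsup_t\|\psi(t)\|\ge\eps_0$ almost surely.
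\end{proof}

\end{document}
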